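\documentclass[reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\pb}{\bar p}
\newcommand{\id}[1]{\langle #1\rangle}

\title{Gaussian posets with at most eleven ranks are minuscule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite poset is Gaussian if its bounded $P$-partitions are counted by a product of the same form as MacMahon's box formula. Proctor and Stanley conjectured that every connected Gaussian poset is minuscule. We prove this for posets with at most eleven ranks, a range which contains the exceptional poset of type $E_6$. It follows from a structure theorem valid in every height: the first five ranks of a Gaussian poset have the diamond property, and two minimal elements never have a common upper bound of rank at most seven. We do not settle the conjecture for larger heights.
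\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite poset and $m$ a non-negative integer. A $P$-partition with parts at most $m$ is an order-reversing map $\pi:P\to\{0,\dots,m\}$, and its weight $|\pi|$ is the sum of its values. We write $G_m(P)=\sum_\pi q^{|\pi|}$. When $P$ is a product of two chains, these maps are plane partitions in a box, which were counted by MacMahon~\cite{Mac}.

\begin{Theorem}[MacMahon's formula]
For all positive integers $a,b$ and all $m\geq0$,
$$G_m([a]\times[b])=\prod_{i=1}^a\prod_{j=1}^b\frac{1-q^{m+i+j-1}}{1-q^{i+j-1}}.$$
\end{Theorem}

Following Stanley, the poset $P$ is called \emph{Gaussian} if there are positive integers $h_1,\dots,h_{|P|}$ such that $G_m(P)=\prod_i(1-q^{m+h_i})/(1-q^{h_i})$ for all $m\geq 0$. The known connected examples are the \emph{minuscule posets}:
\begin{itemize}
\item the rectangles $[a]\times[b]$;
\item the shifted staircases $\{(i,j):1\leq i\leq j\leq n\}$;
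\item the double-tailed diamonds, which are ordinal sums of a chain, an antichain of size two, and a second chain of the same length;
\item two exceptional posets of types $E_6$ and $E_7$, with $16$ and $27$ elements. The rank numbers of the first one are $(1,1,1,2,2,2,2,2,1,1,1)$.
\end{itemize}

\begin{Theorem}[Proctor~\cite{Pr84}]\label{th:Proctor}
Every minuscule poset is Gaussian.
\end{Theorem}

These posets also appear in the study of involutions on plane partitions~\cite{Ste94} and of rowmotion~\cite{RS}; see the survey~\cite{Ho}. The converse of Theorem~\ref{th:Proctor} is an old problem of Proctor and Stanley, see~\cite{Pr84} and~\cite[Exercise 3.170]{EC1}. Stanley also asks there whether a connected Gaussian poset must at least be a distributive lattice.

\begin{Conjecture}\label{conj}
Every connected Gaussian poset is minuscule.
\end{Conjecture}

We shall use the following general facts. Throughout the paper, minimal elements have rank $1$.

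\begin{Theorem}[Stanley {\cite[Exercise 3.170]{EC1}}]\label{th:Stanley}
A poset is Gaussian if and only if its connected components are Gaussian. If $P$ is connected and Gaussian, then all its maximal chains have the same number $H$ of elements, and its rank function $\rho:P\to\{1,\dots,H\}$ satisfies
\begin{equation}\label{eq:gauss}
G_m(P)=\prod_{x\in P}\frac{1-q^{m+\rho(x)}}{1-q^{\rho(x)}}.
\end{equation}
Moreover the number $a_i$ of elements of rank $i$ satisfies $a_i=a_{H+1-i}$.
\end{Theorem}

The same exercise shows that an element of rank $2$ covers a single minimal element. Proctor classified the posets carrying a certain $\mathfrak{sl}_2$-labelling~\cite{Pr86} and the $d$-complete posets~\cite{Pr99}. In both cases a local structure is assumed from the start, whereas the difficulty in Conjecture~\ref{conj} is to deduce such a structure from~\eqref{eq:gauss} alone. The first property to look for is the following one.

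\begin{Definition}
The rank $s$ is \emph{closed} if any two distinct elements of rank $s$ have as many common upper covers as common lower covers.
\end{Definition}

Our main result holds without any bound on the height.

\begin{Theorem}[Diamond property]\label{th:main}
Let $P$ be a connected Gaussian poset with $H$ ranks.
\begin{enumerate}
\item Every rank $s\leq5$ is closed.
\item Every element of rank at most $7$ lies above exactly one minimal element.
\item If $P$ has a least element and $H\geq11$, then the rank $6$ is closed.
\end{enumerate}
\end{Theorem}

Complementing $P$-partitions shows that the dual of a Gaussian poset is Gaussian. We can therefore apply Theorem~\ref{th:main} from both ends, and this gives the classification below.

\begin{Corollary}[Classification up to eleven ranks]\label{coro:class}
A poset whose chains have at most eleven elements is Gaussian if and only if it is a disjoint union of minuscule posets. In particular, a connected Gaussian poset with at most eleven ranks is a distributive lattice.
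\end{Corollary}

Let us stress that we do not prove Conjecture~\ref{conj} for $H\geq12$. Our argument uses a parity property of certain small order ideals, and this property fails for larger ones.

The method is as follows. The right-hand side of~\eqref{eq:gauss} is a polynomial in $q^m$, with a zero of order $a_s$ at $m=-s$. We expand the left-hand side around this zero. Each power of $q$ then depends only on the ranks close to $s$, and the order of the zero gives identities between numbers of small patterns. Several of these identities are sums of terms of the same sign. The expansion relies on Stanley's reciprocity for $P$-partitions~\cite{St72}, written with a barred alphabet in the spirit of Stembridge's enriched $P$-partitions~\cite{Ste97}. Its leading part is a matching polynomial, as in~\cite{HL}. The words ``neck'' and ``tail'' are borrowed from~\cite{Pr99}.

Section~\ref{sec:setup} contains the expansion and the rules for computing its coefficients. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, and Corollary~\ref{coro:class} in Section~\ref{sec:coro}.

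\section{The setup for our expansion}\label{sec:setup}

From now on, $P$ is a connected Gaussian poset with $H$ ranks. We set $h=H+1$, and $a_i=0$ for $i\notin\{1,\dots,H\}$. The order ideal generated by $x$ is denoted by $\id x$. A \emph{leaf} is an element which covers exactly one element.

\begin{Lemma}\label{lem:cyclo}
The sequence $(a_i)$ is unimodal. If $H\geq11$, then $a_6\leq a_2+a_4$.
\end{Lemma}

\begin{proof}
Let $d\geq h/2$ and $1\leq i<d$. For $m=d-i$, the $d$-th cyclotomic polynomial has multiplicity $a_i+a_{i+d}-a_d$ in~\eqref{eq:gauss}, so this number is non-negative. For $h-d\leq i<d$ we get $a_{h-d}=a_d\leq a_i$, which gives unimodality. The second statement is the case $d=h-6$, $i=2$.
\end{proof}

\subsection{Expansion around a rank}

Consider the chain
$$\mathcal C=\{0<1<2<\cdots<\bar2<\bar1<\bar0\}.$$
Give the element $x$ the weight $zq^{\rho(x)+n}$ when it takes the value $n$, and the weight $q^n$ when it takes the value $\bar n$. The weight of a map $\xi:P\to\mathcal C$ is the product of the weights of the elements.

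\begin{Proposition}\label{prop:master}
The total weight of the order-preserving maps $\xi:P\to\mathcal C$ is $\prod_{x\in P}(1+zq^{\rho(x)})/(1-q^{\rho(x)})$.
\end{Proposition}

\begin{proof}
For order ideals $I\subseteq I'$, set $D_k(I,I')=q^{k|I'\setminus I|}$. In the incidence algebra of the lattice of ideals, $D_k^{-1}(I,I')$ equals $(-q^k)^{|I'\setminus I|}$ if $I'\setminus I$ is an antichain, and $0$ otherwise. The polynomial $G_m(P)$ is the $(\emptyset,P)$ entry of
$$D_m\cdots D_0=(D_{m+1}^{-1}D_{m+2}^{-1}\cdots)(\cdots D_1D_0).$$
The first factor counts, with the sign $(-1)^{|I|}$, strictly order-preserving maps from an ideal $I$ to $\{m+1,m+2,\dots\}$. As $P$ is graded, these are the maps $x\mapsto m+\rho(x)+n(x)$ with $n\geq0$ order-preserving. The second factor counts order-reversing maps from $P\setminus I$ to $\mathbb N$. Hence the total weight equals $G_m(P)$ at $z=-q^m$. It is a polynomial in $z$, so~\eqref{eq:gauss} gives the result.
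\end{proof}

Fix a rank $s$. The \emph{level} of $x$ is $\ell(x)=\rho(x)-s$. The elements of level $0$ are called \emph{vertices}, and the others are \emph{upper} or \emph{lower} according to the sign of their level. In a cover relation, the element with the smaller value of $|\ell|$ is an \emph{inner neighbour} of the other one, which is its \emph{outer neighbour}. Set
$$z=wq^{-s},\qquad p=\frac{w}{1+w},\qquad \pb=1-p=\frac1{1+w}.$$
Divide the weights of each vertex by $1+w$, and those of each lower element by $wq^{\ell}$. The weights become
$$
\begin{array}{c|ccc}
&\ell<0&\ell=0&\ell>0\\ \hline
\text{value }n& q^n& p\,q^n& w\,q^{n+\ell}\\
\text{value }\bar n& w^{-1}q^{n+|\ell|}&\pb\,q^n& q^n
\end{array}
$$
and by Proposition~\ref{prop:master} their total is
\begin{equation}\label{eq:Z}
Z=\prod_{\ell(x)>0}\big(1+wq^{\ell(x)}\big)\prod_{\ell(x)<0}\big(1+w^{-1}q^{|\ell(x)|}\big)\prod_{x\in P}\frac1{1-q^{\rho(x)}}.
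\end{equation}
Passing to the dual poset exchanges upper and lower elements, barred and unbarred values, $w$ and $w^{-1}$, and $p$ and $\pb$.

We expand all coefficients of powers of $q$ at $p=\infty$, where $w=-1+O(1/p)$. The word \emph{degree} always refers to $p$, and the word \emph{order} to $q$. By~\eqref{eq:Z},
\begin{equation}\label{eq:nopole}
\text{neither $Z$ nor $\log Z$ contains a monomial $q^np^k$ with $k\geq1$.}
\end{equation}

The \emph{exponent} $e(x)$ of an element is the power of $q$ in its weight, and $|e|=\sum_xe(x)$. Let $x$ be an inner neighbour of an upper element $y$. The condition $\xi(x)\leq\xi(y)$ is equivalent to the following rule:
\begin{quote}
if $e(y)>e(x)$, then $x$ is forced to be unbarred; otherwise $y$ is forced to be barred.
\end{quote}
When $y$ is a lower element, the same rule holds with ``barred'' and ``unbarred'' exchanged. If these rules allow an upper element $x$ to be unbarred, then its inner neighbours are unbarred and have smaller exponents. By induction $e(x)\geq\ell(x)$, so the unbarred value with exponent $e(x)$ exists. The same applies to barred lower elements.

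Thus a function $e:P\to\mathbb N$ occurs if and only if no element is forced in both ways. An element which is not forced at all is \emph{free}, and the bars of the free elements can be chosen independently. Apart from the power of $q$, a free vertex contributes $p+\pb=1$, a free upper element contributes $1+w=1/\pb$, and a free lower element contributes $1/p$. Therefore
\begin{equation}\label{eq:deg}
\text{the contribution of $e$ to $Z$ has order $|e|$ and degree $\deg e=a_s-\#\{\text{free elements}\}$.}
\end{equation}

An element of level $\pm1$ with two inner neighbours is viewed as an \emph{edge} joining these two vertices. Let $E_s^+$ and $E_s^-$ be the multigraphs formed by the upper and the lower edges.

\begin{Proposition}\label{prop:two}
Every element of $P$ has at most two upper covers and at most two lower covers. Both $E_s^+$ and $E_s^-$ have $a_s-a_1$ edges.
\end{Proposition}

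\begin{proof}
Let $d(y)$ be the number of inner neighbours of $y$. The coefficient of $q$ in~\eqref{eq:Z} gives
$$a_s+\sum_{\ell(y)=1}\frac{p^{d(y)}}{\pb}+\sum_{\ell(y)=-1}\frac{\pb^{\,d(y)}}{p}=a_{s+1}\frac p\pb+a_{s-1}\frac\pb p+a_1,$$
that is,
$$\sum_{\ell(y)=1}\big(p+\dots+p^{d(y)-1}\big)+\sum_{\ell(y)=-1}\big(\pb+\dots+\pb^{\,d(y)-1}\big)=a_s-a_1.$$
The second derivative at $p=1/2$ shows that all $d(y)$ are at most $2$. Then take $p=0$ and $p=1$.
\end{proof}

In particular, the rank $s$ is closed if and only if $E_s^+=E_s^-$ as multigraphs, and the ranks $1$ and $H$ are closed.

\begin{Lemma}\label{lem:T}
Let $T=\{x:e(x)\geq|\ell(x)|\}$. The set $T$ contains the inner neighbours of its elements. If its Hasse diagram has $c$ connected components, then
$$\deg e\leq a_s-c\leq\#\{x\in T: x\text{ has two inner neighbours}\}.$$
\end{Lemma}

\begin{proof}
Let $x$ be an inner neighbour of an upper element $y\in T$. Either $e(x)\geq e(y)$, or $x$ is unbarred. In both cases $x\in T$. The lower side is symmetric.

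In each component, choose an element with the largest exponent, and with $|\ell|$ minimal among these. It is free, so the first inequality follows from~\eqref{eq:deg}. For the second one, build $T$ from the $a_s$ vertices by adding its elements in increasing order of $|\ell|$.
\end{proof}

A \emph{merge} is an element lying above at least two minimal elements. Its \emph{cost} is $c(t)=\sum_{x\leq t}(\rho(x)-1)$.

\begin{Proposition}\label{prop:merge}
Among the merges $t$ of minimal cost, as many have $|\id t|$ even as have $|\id t|$ odd.
\end{Proposition}

\begin{proof}
Take $s=1$. If $\deg e>0$, then by Lemma~\ref{lem:T} the ideal $T$ contains a merge $t$. Hence $|e|\geq c(t)$, with equality only if $e=\rho-1$ on $\id t$ and $e=0$ elsewhere. A merge of minimal cost lies above exactly two minimal elements. The corresponding function $e$ contributes $q^{c(t)}p^2w^{|\id t|-3}/\pb$, whose leading term is $(-1)^{|\id t|}q^{c(t)}p$. We conclude by~\eqref{eq:nopole}.
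\end{proof}

\subsection{Three rules of computation}

A \emph{diamond} is a pair made of an upper and a lower edge with the same endpoints. Fix a maximal family of diamonds in which no edge is used twice. An element is \emph{special} if it is an edge outside this family, or if its level satisfies $|\ell|\geq2$. At a closed rank, no edge is special.

For a set $K$ of special elements, let $Z(K)$ be the contribution of the functions $e$ which are positive on $K$ and zero on the other special elements. If $e(y)>0$, then $e$ is positive on the inner neighbours of $y$ which are not vertices. We only consider sets $K$ compatible with this, and we use the following notation:
\begin{itemize}
\item $J$ is the union of $K$ and of the inner neighbours of its elements, vertices excluded, and $|J|$ is the \emph{size} of $K$;
\item $S$ is the set of vertices adjacent to $J$;
\item $b$ is the number of elements of $J$ of level $\pm1$, and $\kappa=|S|-b$;
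\item $\varrho$ is $|S|$ minus the number of connected components of $J\cup S$.
\end{itemize}

Define $X(\bar n)=q^n$ and $X(n)=-wq^n$, and write $X_v=X(\xi(v))$ for a vertex $v$. Summing over the values of a non-special element of level $1$ or $-1$ outside $J$ gives respectively the factor
$$Y(X_{\max})=\frac{1-qX_{\max}}{1-q}\qquad\text{or}\qquad Y'(X_{\min})=\frac{1+qX_{\min}/w}{1-q}.$$
Here $X_{\max}$ and $X_{\min}$ are the values of $X$ at the largest and at the smallest value taken by its inner neighbours. Since $1+1/w=1/p$, a diamond on $u,v$ gives
\begin{equation}\label{eq:diamond}
Y(X_{\max})Y'(X_{\min})=Y(X_u)Y(X_v)\left(1+\frac1p\cdot\frac{qX_{\min}}{1-qX_{\min}}\right).
\end{equation}
Suppose that an element of $K$ of level $\pm2$ has a single inner neighbour $y$, and that these two elements have no other neighbour in $J$. Summing over both of them multiplies the factor of $y$ by
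\begin{equation}\label{eq:neck}
\frac{q^2(1-X_{\max})}{1-q^2}\qquad\text{or}\qquad\frac{q^2(1+X_{\min}/w)}{1-q^2},
\end{equation}
on the upper or the lower side respectively.

\begin{Lemma}\label{lem:rank}
All coefficients of $Z(K)$ have degree at most $\varrho$.
\end{Lemma}

\begin{proof}
Sum over the non-special elements of level $\pm1$ outside $J$. Write the resulting factor as the product of the factors $Y$ and $Y'$ of all non-special elements of level $\pm1$, divided by those of the elements in $J$. Apply~\eqref{eq:diamond} to every diamond and expand.

A term in which $k$ diamonds contribute their second summand carries the factor $p^{-k}$. It factors over the blocks into which $J$ and these $k$ diamonds connect the vertices, and there are at least $a_s-\varrho-k$ blocks. It suffices to show that a block with $n$ vertices has degree at most $n-1$.

After multiplication by $(1+w)^n$, the coefficients of the sum over this block are Laurent polynomials in $w$. We show that they vanish at $w=-1$. Choose an element of the block with the largest exponent, and with $|\ell|$ minimal among these. It is free, and changing its bar changes the sign of the weight. At $w=-1$ this changes no $X_v$, $X_{\max}$ or $X_{\min}$, because its exponent is maximal. We thus have a sign-reversing involution.
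\end{proof}

\begin{Lemma}\label{lem:lead}
The series $Z(K)$ has order at least $|J|$, and the following holds.
\begin{enumerate}
\item If $K$ contains only upper elements, the coefficient of $q^{|J|}$ is $p^{|S|}/\pb^{\,b}=(-1)^bp^\kappa+O(p^{\kappa-1})$. The coefficient of $q^{|J|+1}$ is
$$(-1)^b(\sigma-\varepsilon)p^{\kappa+1}+O(p^\kappa),$$
where $\sigma$ is the number of vertices covered by two elements of $J$, and $\varepsilon$ is the number of elements of $J$ of level $2$ which cover two elements. For lower elements, exchange $p$ and $\pb$.
\item If $K$ has an upper part and a lower part, the coefficient of $q^{|J|}$ is the product of their leading coefficients when they share no vertex, and is $0$ otherwise.
\item If the elements of $J$ of level $\pm1$ are one upper and one lower edge with exactly one common endpoint, the coefficient of $q^{|J|+1}$ is $p\pb$.
\end{enumerate}
\end{Lemma}

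\begin{proof}
At order $|J|$, we have $e=1$ on $J$ and $e=0$ elsewhere. The vertices of $S$ are forced and the $b$ elements of level $\pm1$ are free. This gives the leading coefficients in (1) and (2).

At the next order, one exponent is raised by $1$. In the situation of (1), the degree increases only in the three cases below.
\begin{itemize}
\item We raise a vertex covered by two elements of $J$. It becomes free and these two elements become forced, which gives $p^{|S|-1}/\pb^{\,b-2}$.
\item We raise an element of level $2$ covering two elements. It becomes free and these two elements become unbarred, which gives $w^2p^{|S|}/\pb^{\,b-1}$.
\item We raise an edge of a diamond disjoint from $S$. The two edges of this diamond multiply the leading coefficient by $p^2/\pb+\pb^2/p$, which has degree $0$.
\end{itemize}
In (3) the common endpoint must be raised, since otherwise it is forced in both ways. The two other endpoints then contribute $p$ and $\pb$.
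\end{proof}

A \emph{triangle} at the rank $s$ is an element of level $\pm2$ whose inner neighbours are two edges with exactly one common endpoint.

\begin{Lemma}\label{lem:triangle}
Assume that the rank $s$ is closed and that $E_s^+$ is a disjoint union of paths. Let $\tau$ be a triangle, and consider the monomials of degree at least $2$ and order at most $6$.
\begin{enumerate}
\item The series $Z(\{\tau\})$ has no such monomial. The same holds for $Z(\{\tau,x\})$ if $x$ has level $\pm2$ and has a single inner neighbour, which is not an edge.
\item If $\tau$ is the only inner neighbour of $x$, the only such monomial of $Z(\{\tau,x\})$ is $-q^6p^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By symmetry, assume that $\tau$ covers the upper edges $y=uv$ and $y'=vu'$. For a vertex, the sum of $X^k$ times the weight, over the values greater than a given value $\xi$, is
$$\pb\,\frac{1-(qX(\xi))^{k+1}}{1-q^{k+1}},$$
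where $\xi$ itself is included when it is barred. Over all values, the sum is $\pb\,(1-(-w)^{k+1})/(1-q^{k+1})$, which has degree at most $0$.

Using~\eqref{eq:diamond}, we can therefore sum over the vertices other than $u,v,u'$ one at a time, starting from the ends of the paths. This leaves a factor $\phi(X_u)\phi'(X_{u'})$, where $\phi$ and $\phi'$ are power series whose coefficients have degree at most $0$. The element $x$ in (1) only modifies $\phi$ or $\phi'$, by~\eqref{eq:neck}.

As $X(n)-X(\bar n)$ has degree $-1$, a free vertex still lowers the degree by one. So degree $2$ arises only from exponents on $u,v,u',y,y',\tau$ and on the two lower edges for which exactly one element is free. If the lower edge on $uv$ has a positive exponent, then so do $u$ and $v$. The order is then at least $6$, and both $u$ and $v$ are free when it equals $6$. Hence we may ignore the lower edges.

We now denote each exponent by the name of its element, so that $y,y',\tau\geq1$. First let $u=u'=0$. The solutions with one free element are counted in the following table, where the last two rows include the cases with $y$ and $y'$ exchanged.
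$$
\begin{array}{c|c|c|ccc}
\text{conditions}&\text{free element}&\text{sign}&q^4&q^5&q^6\\ \hline
v\geq y,y'\geq\tau& v&+&1&1&3\\
v<y,y'<\tau&\tau&-&1&1&3\\
v<y'<\tau\leq y&y&+&0&2&2\\
\tau\leq y'\leq v<y&y&-&0&2&2
\end{array}
$$
Each column has signed sum zero. If $u\geq1$, the only solutions of order at most $6$ have $u=1$, $y=2$, $u'=0$, and $(v,y',\tau)$ equal to $(0,1,2)$ or $(1,1,1)$. Their signs are opposite. The case $u'\geq1$ is symmetric, and (1) is proved.

In (2), the functions with $e(x)=1$ contribute $q$ times the sum above. If $e(x)\geq2$, then $\tau\geq2$. The only possibility of order at most $6$ is then $u=v=u'=0$, $y=y'=1$, $\tau=x=2$, and it gives $-q^6p^2$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Let $j\geq2$ be the smallest rank which is not closed, with $j=\infty$ if there is none. We describe the ranks below $j$ in Section~\ref{sec:closed} and exclude merges of rank $j+1$ in Section~\ref{sec:nomerge}. We then expand around the ranks $j-1$ and $j$ in Sections~\ref{sec:six} and~\ref{sec:open}, and conclude in Section~\ref{sec:end}.

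\subsection{The ranks below $j$}\label{sec:closed}

The \emph{branch} of a minimal element is the set of elements lying above it and above no other minimal element. Its \emph{width} at the rank $s$ is its number of elements of rank $s$. A branch is \emph{rectangular} if it has width $2$ at the rank $2$.

A \emph{neck} at the rank $s$ is an element of level $2$ whose only inner neighbour is an edge. A \emph{tail} is an element of level $-2$ with the same property. A \emph{second neck} (resp.\ \emph{second tail}) is an element whose only inner neighbour is a neck (resp.\ a tail). For vertices $u,v$, let $\lambda(uv)$ be the number of necks minus the number of tails attached to edges with endpoints $u$ and $v$.

\begin{Lemma}\label{lem:paths}
Let $s\leq\min(j,H)$.
\begin{enumerate}
\item There is no merge of rank $s$, and $E_s^-$ consists of one path in each branch. The width of a branch increases by at most $1$ from the rank $s-1$ to the rank $s$.
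\item A tail at the rank $s$ is attached to an end edge of a path. A branch of width $1$ at the rank $s-2$ has at most one tail at the rank $s$, and if it has one, its width at the rank $s-1$ is $1$. Any other branch has at most as many tails at the rank $s$ as necks at the rank $s-2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We use induction on $s$. At a closed rank, the upper covers of a path are its edges, and possibly one leaf on each end (two leaves if the path is a single vertex). Two of these elements share a lower cover exactly when they are consecutive.

(2) Let $t$ be a tail, covered only by $y$. If $t$ is alone in its path, then so is $y$. Otherwise $t$ is an end of its path and $y$ is the edge at this end, so $y$ is an end of its own path. The number of neighbours of $y$ in this path is $2$ minus the number of tails below $y$. Since $y$ has two upper covers and the rank $s-1$ is closed, $y$ is covered by as many leaves as it has tails. These leaves are necks at the rank $s-2$.
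\end{proof}

\begin{Proposition}\label{prop:four}
Let $s<j$.
\begin{enumerate}
\item If an element of level $\pm2$ has two inner neighbours which together are adjacent to at least three vertices, then it is a triangle.
\item Each branch has as many necks as tails at the rank $s$, and this number is at most $1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For level $-2$, statement (1) holds because the rank $s-1$ is closed. By induction and Lemma~\ref{lem:paths}, each branch has at most one tail at the rank $s$.

We apply~\eqref{eq:nopole} with Lemmas~\ref{lem:rank} and~\ref{lem:lead}. The series $Z(\emptyset)$ has degree at most $0$, and the sets of size $2$ give degree at most $1$. The coefficient of $q^2p$ in $Z$ is $-\sum\lambda(uv)$, so $\sum\lambda(uv)=0$. The coefficient of $q^3p^2$ counts the elements covering two disjoint edges, so there is no such element.

Now consider $q^4p^2$. A set of size $3$ with $\varrho\geq2$ is a single element with $|S|=3$, so $\kappa=\varepsilon=1$. If it is a triangle, then $\sigma=1$ and it contributes $0$. Otherwise $\sigma=0$ and it contributes $-1$; let $n$ be the number of elements of this second kind. The sets of size $4$ with $\kappa=2$ consist of two necks or tails on disjoint edges. Hence
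$$0=-n+\sum_{\{f,f'\}\text{ disjoint}}\lambda(f)\lambda(f')=-n-\frac12\sum_{\text{branches}}\Big(\sum_i\lambda_i^2+2\sum_i\lambda_i\lambda_{i+1}\Big),$$
where $\lambda_1,\lambda_2,\dots$ are the values of $\lambda$ along the path of the branch. We may number them so that $\lambda_i\geq0$ for $i\geq2$. The bracket equals
$$(\lambda_1+\lambda_2)^2+\sum_{i\geq3}(\lambda_i^2+2\lambda_{i-1}\lambda_i)\geq0.$$
Therefore $n=0$, and in each branch $\lambda_1+\lambda_2=0$ and $\lambda_i=0$ for $i\geq3$.
\end{proof}

\begin{Corollary}\label{coro:small}
The following holds.
\begin{enumerate}
\item A rectangular branch has no neck at ranks $s<j$ and no tail at ranks $s\leq j$.
\item If a branch has a neck at a rank $s<j$ with $s\leq4$, then $s\in\{3,4\}$ and the branch has width $1$ at all ranks below $s$.
\item A non-rectangular branch has width at most $2$ at every rank $s\leq\min(4,j-1)$.
\end{enumerate}
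\end{Corollary}

\begin{proof}
For (1), use induction with Lemma~\ref{lem:paths} and Proposition~\ref{prop:four}. Note that a rectangular branch of width $1$ at the ranks $s-2$ and $s-1$ would have a neck at a smaller rank.

There is no tail at the ranks $1$ and $2$, and hence no neck. This gives (2) by the same two results.

For (3), only $s=4$ needs an argument. Width $3$ would require widths $(1,1,2,3)$. The branch then has a tail, hence a neck, at the rank $3$. The middle element of rank $4$ would be covered by this neck and by two edges, contradicting Proposition~\ref{prop:two}.
\end{proof}

\subsection{Merges of small rank}\label{sec:nomerge}

For $x$ of rank $k$, set
$$\nu(x)=|\id x|-k\qquad\text{and}\qquad\chi(x)=\sum_{y\leq x}(\rho(y)-1)-\binom k2.$$
Both numbers vanish when $\id x$ is a chain. A merge $t$ of minimal cost covers two elements $x,x'$ of different branches. If they have rank $k$, then
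\begin{equation}\label{eq:cost}
c(t)=k^2+\chi(x)+\chi(x'),\qquad|\id t|=2k+1+\nu(x)+\nu(x').
\end{equation}

Let $x$ be a leaf of rank at most $\min(6,j+1)$ such that $\id x$ is not a chain. The highest element of $\id x$ with two lower covers is covered by a neck, at some rank $s<j$ with $s\leq4$. By Corollary~\ref{coro:small}~(2),
\begin{equation}\label{eq:leaf}
(\chi(x),\nu(x))=(s-1,1)\in\{(2,1),(3,1)\}.
\end{equation}

\begin{Proposition}\label{prop:nomerge}
If $j\leq6$, there is no merge of rank $j+1$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:four}~(1) with $s=j-1$, a merge of rank $j+1$ covers two leaves. By~\eqref{eq:cost} and~\eqref{eq:leaf}, its cost is less than $(j+1)^2$. Hence all merges of minimal cost have rank $j+1$. For these merges, $\nu(x)+\nu(x')$ is odd if and only if $\chi(x)+\chi(x')\in\{2,3\}$. So the cost determines the parity of $|\id t|$, which contradicts Proposition~\ref{prop:merge}.
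\end{proof}

\subsection{Double poles of orders five and six}\label{sec:six}

\begin{Proposition}\label{prop:six}
Let $s<j$. Assume that every branch is rectangular or has width at most $2$ at the rank $s$, that there is no merge of rank at most $s+2$, and that no element covers two necks at the rank $s$.
\begin{enumerate}
\item In a rectangular branch, any three consecutive vertices support exactly one upper triangle, and no upper triangle is covered by a leaf.
\item A branch of width $2$ at the rank $s$ has as many second necks as second tails.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $Z=\prod_CZ_C+\Delta$, where $Z_C$ collects the sets $K$ contained in the branch $C$, and $\Delta$ collects the sets $K$ containing a merge. We compute the coefficients of $q^5p^2$ and $q^6p^2$ in $\log Z$.

\medskip
\emph{Merges.} The sets in $\Delta$ have size at least $5$. One of size $5$ consists of a merge covering two leaves, so $\sigma=\varepsilon=0$. By assumption $\kappa\leq1$, so this set gives no term of degree $2$ up to order $6$. By Proposition~\ref{prop:four}~(1), a set of size $6$ has $\kappa\leq2$, with equality only if the merge covers a triangle and a neck. In that case $b=3$, and the contribution is $-q^6p^2$.

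We shall see that no $Z_C$ has a term of positive degree below order $3$. Hence $\Delta$ contributes $0$ to the coefficient of $q^5p^2$ in $\log Z$, and a non-positive number to that of $q^6p^2$.

\medskip
\emph{Branches of width at most $2$.} Here $Z_C$ has degree at most $1$ by Lemma~\ref{lem:rank}. Suppose that $C$ has a neck, and hence a tail, on its edge $uv$. By~\eqref{eq:neck}, the two corresponding sets together give the factor
$$\frac{q^2}{1-q^2}\Big(2-X_u-X_v+\frac{X_{\min}}p\Big).$$
By the proof of Lemma~\ref{lem:rank}, their total has degree at most $0$. So in all cases the first term of positive degree in $Z_C$ has order at least $3$. By Lemma~\ref{lem:lead}, the coefficient $r_C$ of $q^3p$ is the number of second tails minus the number of second necks. Thus $\log Z_C$ has no term $q^5p^2$, and its coefficient of $q^6p^2$ is $-r_C^2/2$.

\medskip
\emph{Rectangular branches.} There is no neck and no tail. By Proposition~\ref{prop:four}~(1), an element of level $\pm2$ is therefore a triangle, or is of one of two kinds:
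\begin{itemize}
\item[(i)] it has a single inner neighbour, which is not an edge;
\item[(ii)] it has two inner neighbours, adjacent to at most two vertices in all.
\end{itemize}
We go through the sets $K$ of size at most $6$ with $\varrho\geq2$.

If $K$ contains no triangle, then $\kappa\leq0$ and the size is at least $5$. When the size is $5$, the set lies on one side. Lemma~\ref{lem:lead} gives no term of degree $2$ up to order $6$.

Suppose that $K$ contains exactly one triangle, so that $\kappa\leq1$. The sets of size $3$ or $4$, and those made of the triangle and an element of kind (i), are covered by Lemma~\ref{lem:triangle}. Any other set of size $5$ lies on one side. Either it contains an element of kind (ii) and $\kappa=0$, or $\kappa=\sigma=\varepsilon=1$. These sets and those of size $6$ give no term of degree $2$ up to order $6$.

Finally suppose that $K$ contains two triangles. If they have the same inner neighbours, they form a set of size $4$ with $\kappa=\sigma=1$ and $\varepsilon=2$, which contributes $-q^5p^2$. These are the only contributions to $q^5p^2$ in $\log Z$, so by~\eqref{eq:nopole} there is no such pair. Two triangles sharing one inner neighbour form a set of size $5$ with $\kappa=1$ and $\sigma=\varepsilon=2$, which contributes nothing. A set of size $6$ has degree $2$ only if it consists of two triangles with no common vertex.

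Since the rank $s-1$ is closed, any three consecutive vertices support exactly one lower triangle. Let $\delta_i=1$ if the $i$-th such triple supports no upper triangle, and $\delta_i=0$ otherwise. An upper triangle has leading term $q^3p$ and a lower one has leading term $-q^3p$. So the coefficient of $q^3p$ in $Z_C$ is $-\sum_i\delta_i$. Let $n_C$ be the number of elements whose only inner neighbour is a triangle of $C$. The coefficient of $q^6p^2$ in $\log Z_C$ is
$$-n_C+\sum_{k\geq i+3}\delta_i\delta_k-\frac12\Big(\sum_i\delta_i\Big)^2=-n_C-\frac12\sum_{|i-k|\leq2}\delta_i\delta_k.$$

\medskip
All contributions to $q^6p^2$ in $\log Z$ are non-positive. By~\eqref{eq:nopole}, all the numbers $n_C$, $\delta_i$ and $r_C$ vanish.
\end{proof}

\subsection{The first rank which is not closed}\label{sec:open}

\begin{Proposition}\label{prop:open}
Assume that $j$ is finite. The following two conditions cannot both hold:
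\begin{enumerate}
\item there is no merge of rank $j+1$;
\item every branch of width at least $4$ at the rank $j$ is rectangular, and satisfies the conclusion of Proposition~\ref{prop:six}~(1) for $s=j-1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Assume both, and expand around $s=j$. Let $\mu(uv)$ be the number of upper edges minus the number of lower edges joining $u$ and $v$. As the rank $j$ is not closed, $\mu\neq0$. By (1), $\mu(uv)=0$ when $u$ and $v$ lie in different branches. Set $\zeta=qp$. For a set $W$ of vertices, define
$$M_W(\zeta)=\sum_{\mathcal M}\prod_{uv\in\mathcal M}\big(-\mu(uv)\zeta\big),$$
where $\mathcal M$ runs over the sets of pairwise disjoint pairs of vertices outside $W$.

By Lemma~\ref{lem:T}, $|e|-\deg e$ is at least the number of elements with $|\ell|\geq2$ and positive exponent. We can thus write $Z=M(\zeta)+qN(\zeta)+\cdots$, where the dots stand for monomials $q^np^k$ with $n-k\geq2$. The functions with $|e|=\deg e$ take the value $1$ on pairwise disjoint edges and vanish elsewhere. Hence $M=M_\emptyset$.

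Suppose that $|e|-\deg e=1$ and that $e(t)>0$ for some $t$ with $|\ell(t)|\geq2$. By Lemma~\ref{lem:T}, $t$ is unique and has level $\pm2$, the vertices have exponent $0$, and the other elements with positive exponent are edges of exponent $1$. Moreover $e(t)=1$, or $e(t)=2$ and $t$ has two inner neighbours. By~\eqref{eq:deg}, the edges of exponent $1$ are pairwise disjoint. So $t$ is a neck, a tail, or an element $\beta$ whose inner neighbours are two disjoint edges. Such a $\beta$ is an upper element, since the rank $j-1$ is closed. Its leading contribution is $q^3p^2$ when $e(\beta)=1$, and $-q^4p^3$ when $e(\beta)=2$. Writing $S(\beta)$ for the four vertices below $\beta$, we obtain
\begin{equation}\label{eq:N}
N=N_0-\zeta\sum_{uv}\lambda(uv)M_{\{u,v\}}+\zeta^2(1-\zeta)\sum_\beta M_{S(\beta)}.
\end{equation}
Here $N_0$ comes from the functions $e$ which vanish on all levels $|\ell|\geq2$. Their total is a product over the branches, of factors $M_C(\zeta)+qN_C(\zeta)+\cdots$. By~\eqref{eq:nopole} we have $\prod_CM_C=1$. Hence every polynomial $M_C$ equals $1$, and $N_0=\sum_CN_C$.

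Let us determine $\mu$ on a branch whose path in $E_j^-$ is $v_1,\dots,v_k$ with $k\geq4$. The elements $v_2,\dots,v_{k-1}$ are edges at the rank $j-1$. By (2) and Proposition~\ref{prop:four}~(1), $\mu$ vanishes except possibly on $v_1v_2$, $v_{k-1}v_k$ and $v_1v_k$. Since $v_2$ and $v_{k-1}$ are each covered by a triangle, the first two values belong to $\{0,-1\}$. The condition $M_C=1$ says that the three values sum to zero and that the first two are not both non-zero. So either $\mu=0$ on the branch, or, up to reflection, its only non-zero values are
\begin{equation}\label{eq:cherry}
\mu(v_1v_k)=1,\qquad\mu(v_1v_2)=-1.
\end{equation}

Thus in every branch the special edges span at most three vertices, and the values $\mu_1,\mu_2,\mu_3$ of $\mu$ on the three pairs sum to zero. By Lemma~\ref{lem:rank}, $N_C$ has degree at most $2$. By Lemma~\ref{lem:lead}, the monomial $q^3p^2$ comes only from two special edges with one common endpoint. They contribute $1$ if they lie on the same side, and $-1$ otherwise. Therefore
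$$[\zeta^2]N_C=\mu_1\mu_2+\mu_1\mu_3+\mu_2\mu_3=-\tfrac12(\mu_1^2+\mu_2^2+\mu_3^2),$$
and $[\zeta^2]N_0<0$.

Now consider the second term of~\eqref{eq:N}. For an edge $uv$, we have $M_{\{u,v\}}=1$ unless its branch is as in~\eqref{eq:cherry} and $uv$ is $v_2v_3$ or $v_{k-1}v_k$. In these two cases $M_{\{u,v\}}$ equals $1-\zeta$ and $1+\zeta$ respectively. The branch has no tail, by Corollary~\ref{coro:small}. Moreover the upper edge $v_2v_3$ is a triangle at the rank $j-1$, so by (2) it carries no neck. Hence $\lambda(v_2v_3)=0$ and $\lambda(v_{k-1}v_k)\geq0$. The second term of~\eqref{eq:N} thus has degree at most $2$, and its coefficient of $\zeta^2$ is non-positive.

By~\eqref{eq:nopole}, the polynomial $N$ is constant. If some $\beta$ existed, then $\sum_\beta M_{S(\beta)}$ would have a positive constant term, and $N$ would have degree at least $3$. So there is no $\beta$. But then $[\zeta^2]N<0$, a contradiction.
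\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) Suppose that $j\leq5$. By Proposition~\ref{prop:nomerge}, there is no merge of rank at most $j+1$. If $j\leq3$, all widths at the rank $j$ are at most $3$, and Proposition~\ref{prop:open} gives a contradiction.

Let $j\in\{4,5\}$. By Corollary~\ref{coro:small}~(3), the non-rectangular branches have width at most $2$ at the ranks below $j$, and at most $3$ at the rank $j$. By Propositions~\ref{prop:six} and~\ref{prop:open}, it is enough to show that no element covers two necks at the rank $j-1$.

Suppose that such an element exists. It is a merge, because each branch has at most one neck. By~\eqref{eq:cost} and~\eqref{eq:leaf}, its cost is $(j+1)^2+2j-4<(j+2)^2$. So every merge of minimal cost covers two elements $x,x'$ of rank $j+1$ with $\chi(x)+\chi(x')\leq2j-4$.

If $x$ is a leaf, then $(\chi(x),\nu(x))$ is $(0,0)$, $(2,1)$ or $(3,1)$. Otherwise $\id x$ has two elements of rank $j$. It has a single element $f$ of rank $j-1$, since two of them would give $\chi(x)\geq2j-3$. If $\id f$ were not a chain, Corollary~\ref{coro:small}~(2) would show that $f$ has rank $4$ and is covered by two necks, which is impossible. Hence $(\chi(x),\nu(x))=(j-1,1)$.

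When $j=5$, the value $(2,1)$ means that $x$ is a second neck at the rank $3$. There is no merge of rank at most $6$, so Proposition~\ref{prop:six} applies with $s=3$. As there is no second tail at the rank $3$, there is no second neck either, and the value $(2,1)$ does not occur.

For $j=4$, the sum $\nu(x)+\nu(x')$ is therefore odd if and only if $\chi(x)+\chi(x')\in\{2,3\}$. For $j=5$, it is odd if and only if $\chi(x)+\chi(x')\in\{3,4\}$. In both cases the cost determines the parity, which contradicts Proposition~\ref{prop:merge}.

(2) This follows from Lemma~\ref{lem:paths} if $j\geq7$, and from Lemma~\ref{lem:paths} and Proposition~\ref{prop:nomerge} if $j=6$.

(3) Suppose that $j=6$. There is a single branch and no merge. If the branch is rectangular, it has no neck and Proposition~\ref{prop:six} applies with $s=5$. Otherwise $a_6\leq a_2+a_4\leq3$, by Lemma~\ref{lem:cyclo} and Corollary~\ref{coro:small}~(3). In both cases Proposition~\ref{prop:open} gives a contradiction.
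\end{proof}

\section{Proof of Corollary~\ref{coro:class}}\label{sec:coro}

By Theorems~\ref{th:Proctor} and~\ref{th:Stanley}, we only need to show that a connected Gaussian poset $P$ with $H\leq11$ is minuscule. All minuscule posets are distributive lattices~\cite{Pr84}, which then gives the last statement.

\subsection{All ranks are closed}

Apply Theorem~\ref{th:main}~(1) to $P$ and to its dual. Every rank is closed, except possibly the rank $6$ when $H=11$.

In that case, by Lemma~\ref{lem:paths}, the graph $E_6^-$ consists of $a_1$ paths, one for each component of the ideal of ranks at most $6$. Dually, $E_6^+$ consists of $a_1$ paths, one for each component of the filter of ranks at least $6$. By Theorem~\ref{th:main}~(2), each path of $E_6^+$ has its vertices in a single path of $E_6^-$. The two partitions of the rank $6$ therefore coincide, and $P$ has $a_1$ components. So $a_1=1$, and the rank $6$ is closed by Theorem~\ref{th:main}~(3).

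Hence $j=\infty$ in all cases. There is no merge, so $a_1=1$, and each rank is a path.

\begin{Lemma}\label{lem:side}
If $a_s=3$, then a neck and a tail at the rank $s$ are attached to edges with the same endpoints.
\end{Lemma}

\begin{proof}
Suppose not, and compute the coefficient of $q^5p^2$ in $Z$ from the sets with $\varrho=2$. By Proposition~\ref{prop:four}~(1), those of size $3$ are triangles, and they give $0$ by Lemma~\ref{lem:triangle}. Those of size $5$ have $\kappa\leq1$. A one-sided set of size $4$ either has $\kappa\leq0$, or contains a triangle and has $\kappa=\sigma=\varepsilon=1$, because there is only one neck and one tail. The only remaining set consists of the neck and the tail. It gives $-1$ by Lemma~\ref{lem:lead}~(3), contradicting~\eqref{eq:nopole}.
\end{proof}

\subsection{The possible shapes}

Draw the paths from left to right in a compatible way. From one rank to the next, say that a side \emph{grows} if the corresponding end is covered by a leaf, and \emph{shrinks} otherwise. A side which shrinks and then grows produces a neck.

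If all $a_i$ equal $1$, then $P$ is a chain. If $a_2=2$, there is no neck by Corollary~\ref{coro:small}. Each side then grows for some time and shrinks afterwards, so $P$ is a rectangle.

Otherwise, by symmetry and Lemma~\ref{lem:cyclo}, there is an integer $r\geq2$ such that $a_i\geq2$ exactly for $r<i<h-r$. There is a tail, and hence a neck, at the rank $r+1$. If there is a neck at a rank $s$ with $a_{s+1}\geq2$, then the end vertex below it is a tail at the rank $s+2$. Conversely, by Lemma~\ref{lem:paths}, every other tail arises in this way. There is also a neck at the rank $h-r-1$. So the necks occur exactly at the ranks $r+1,r+3,\dots,h-r-1$, and $h$ is even.

Between two consecutive such ranks $s$ and $s+2$, one side shrinks and then grows; call it the zigzag side. The other side grows twice, or grows and then shrinks, or shrinks twice. Accordingly, $(a_s,a_{s+1},a_{s+2})$ has the form $(k,k,k+1)$, $(k,k,k)$ or $(k,k-1,k-1)$. As $h\leq12$, the symmetric unimodal sequence $(a_{r+1},\dots,a_{h-r-1})$ appears in the table below. The last column gives the number of order ideals prescribed by~\eqref{eq:gauss}, namely $\prod_i(1+1/i)^{a_i}$.
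$$
\begin{array}{c|c|c}
(a_{r+1},\dots,a_{h-r-1})&r&\text{number of ideals}\\ \hline
(2)&2,\ 3,\ 4,\ 5&2r+4\\
(2,2,2)&2,\ 3,\ 4&16,\ 35/2,\ 96/5\\
(2,2,2,2,2)&2,\ 3&80/3,\ 27\\
(2,2,3,2,2)&2,\ 3&32,\ 63/2\\
(2,2,2,2,2,2,2)&2&40\\
(2,2,3,3,3,2,2)&2&64
\end{array}
$$

In each case the rank numbers determine $P$ up to isomorphism. Indeed, at a rank of width $3$ the zigzag stays on the same side, by Lemma~\ref{lem:side}. Between two consecutive triples $(2,2,2)$ it must change sides, since otherwise the other side would shrink and then grow, creating a neck at a forbidden rank.

The cases in which the last column is not an integer are impossible. The poset of the fifth row has $18$ elements and no antichain of size three. It has $7$ incomparable pairs of equal rank, $6$ whose ranks differ by one, and $2$ whose ranks differ by two, one for each change of side. So it has $1+18+15=34$ order ideals instead of $40$, and it is not Gaussian.

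The remaining cases have the rank numbers of the double-tailed diamonds, of the shifted staircases with $n=4,5,6$, and of the exceptional poset of type $E_6$. These posets are Gaussian by Theorem~\ref{th:Proctor}, so by the uniqueness just proved, $P$ is one of them. \qed

\end{document}
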